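# Tracy–Widom law for the energy gap and 1/N expansion of the ground-state energy of the Sherrington–Kirkpatrick model in strong transverse field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size dependence of the ground-state energy and the energy gap of the Sherrington–Kirkpatrick model in every transverse field above an absolute constant. Earlier scaling exponents were fitted to simulations or to Hartree–Fock and configuration-interaction approximations. Here the full Hamiltonian is treated rigorously. The mean ground-state energy has an expansion in $1/N$ to all orders, so the leading correction to its extensive part is a constant. Each of the lowest excitation energies equals a deterministic function of one eigenvalue of the coupling matrix, up to an error $N^{-1+\epsilon}$. The gap therefore approaches a positive limit at the rate $N^{-2/3}$, with Tracy–Widom fluctuations. The critical point is not covered.

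## I. Introduction

Mean-field quantum spin glasses have been studied since Bray and Moore [1], mostly by replica methods that describe the infinite system [2]. Quantum annealing [3] raised a question about finite systems: how does the gap $\Delta=E_1-E_0$ depend on the number of spins and on the sample? We consider the Sherrington–Kirkpatrick (SK) model

$$H=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_{i=1}^N\sigma_i^x, \tag{1}$$

with independent centered Gaussian couplings of variance $1/N$. The symmetric matrix $J$ has zero diagonal and eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. The levels of $H$ are $E_0\le E_1\le\cdots$.

The gap is a difference of two extensive energies, and no conserved total spin reduces the Hilbert space, as it does for the ferromagnet. The convergent expansions known for lattice models [4] need $\sum_j|J_{ij}|$ to be small compared with $\Gamma$. Here that sum is of order $\sqrt N$.

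Three kinds of result are available. The first is numerical: diagonalization [5], series expansions [6] and quantum Monte Carlo. Brodoloni et al. [7] fit $\Delta\sim N^{-0.32(1)}$ at the critical field $\Gamma\approx1.5$. The second is approximate. Koh [8] combined the Hartree–Fock (HF) approximation with configuration interaction (CI) truncated at two spin flips. He obtained $N^{0.733}$ for the correction to the HF energy and $N^{-0.616}$ for the minimum HF gap. The third is rigorous and concerns thermodynamics: the free energy [9], glass order at weak field [10], and its absence for $\Gamma>4$, proved by Manai and Warzel [11]. Spectral conditions on $J$ also underlie recent algorithms for the partition function [12]. None of these works gives a finite-size law for the exact gap or the exact ground-state energy.

We prove both laws at strong field. Below, $\Gamma_0$ is a large absolute constant, and $\mathbb E$ is the disorder average.

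**Theorem 1.** *For $\Gamma\ge\Gamma_0$ there are numbers $e_0,e_1,\dots$ such that, for every $m$,*

$$\mathbb E E_0=\sum_{j=0}^{m-1}e_jN^{1-j}+O(N^{1-m}),\qquad \operatorname{Var}E_0=O(1). \tag{2}$$

*The first two are $e_0=-\Gamma-\frac1{8\Gamma}+O(\Gamma^{-3})$ and $e_1=\frac1{8\Gamma}+O(\Gamma^{-3})$.*

**Theorem 2.** *For $\Gamma\ge\Gamma_0$ there is a deterministic analytic function on $[-3,3]$,*

$$f(\lambda)=2\Gamma-\lambda+\frac{2-\lambda^2}{4\Gamma}+O(\Gamma^{-2}), \tag{3}$$

*such that for every fixed $m\geq1$ and $\epsilon>0$, with probability tending to one,*

$$|E_m-E_0-f(\lambda_m)|\le N^{-1+\epsilon}. \tag{4}$$

*Put $\Delta_\infty=f(2)=2\Gamma-2-\frac1{2\Gamma}+O(\Gamma^{-2})$ and $a=-f'(2)=1+\frac1\Gamma+O(\Gamma^{-2})$. Then*

$$\frac{N^{2/3}}{a}(\Delta_\infty-\Delta)\Rightarrow \mathrm{TW}_1,\qquad 
\mathbb E\Delta=\Delta_\infty-a\,\mathbb E[\mathrm{TW}_1]\,N^{-2/3}+o(N^{-2/3}). \tag{5}$$

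*Here $\mathrm{TW}_1$ is the Tracy–Widom law of the Gaussian orthogonal ensemble (GOE), with mean about $-1.2065$. Any fixed number of lowest excitation energies, rescaled in the same way, converge jointly to the top points of the GOE Airy process.*

Several ideas are borrowed. The link between the gap and the spectral edge of $J$ appears at the mean-field level in Refs. [2,8]. Appendix A adds one local factor at a time while excluding zeros, in the spirit of Lieb and Sokal [13]. Section V uses an Ornstein–Zernike renewal decomposition. The graph counting follows Ref. [14], and Lemma 2 is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [15].

The paper has two parts. The first concerns the ground-state energy: Sec. II evaluates the approximations of Ref. [8], Sec. III sets up a convergent expansion, and Sec. IV proves Theorem 1. The second concerns the gap: Sec. V derives an exact gap formula and Sec. VI proves Theorem 2. Section VII concludes, and three appendices contain the longer derivations.

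Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. Matrix norms are operator norms unless marked HS (Hilbert–Schmidt).

## II. Hartree–Fock approximation and truncated CI

Let $\mathcal N=\sum_i(1-\sigma_i^x)/2$ count the spins flipped against the field. Let $P_k$ project onto $\mathcal N=k$, and let $|0\rangle$ be the state with no flips.

A product state with $z$-magnetizations $m_i$ has energy at least $-N\Gamma+\frac12(\Gamma-\lambda_1)\sum_im_i^2$. For $\Gamma>\lambda_1$ the HF state is therefore $|0\rangle$, with $E^{\rm HF}=-N\Gamma$. The HF gap of Ref. [8] then reduces to $2(\Gamma-\lambda_1)$.

The CI correction $r$ is the lowest eigenvalue of $H-E^{\rm HF}$ on states with at most two flips from the HF state. For any $\Gamma$, write $\sigma^z_i=m_i+\delta_i$, where $\delta_i$ has zero HF mean. Then $H-E^{\rm HF}$ consists of $-\sum_{i<j}J_{ij}\delta_i\delta_j$ and zero-mean one-spin terms of norm at most $2\Gamma+2|(Jm)_i|$.

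These terms are normal ordered in the flip operators. By Cauchy–Schwarz, their norm on at most two flips is bounded by $C$ times the $\ell^2$ norm of their coefficients. Hence

$$|r|\le C(\Gamma+\|J\|)\sqrt N \tag{6}$$

at every field, and the exponent $0.733$ cannot persist at large $N$.

For $\Gamma>\lambda_1$, everything except the coupling of $|0\rangle$ to the two-flip states has norm at most $4\Gamma+2\|J\|$. Thus $r=-(\sum_{i<j}J_{ij}^2)^{1/2}+O(1)\simeq-\sqrt{N/2}$. By Theorem 1 the true correction to $E^{\rm HF}$ at strong field is extensive, so we must keep all numbers of flips.

## III. High-field expansion

### A. Bounds uniform in system size

For a complex symmetric matrix $X$, define

$$\mathcal H(X)=2\mathcal N-\tfrac12\sum_{i,j}X_{ij}\sigma_i^z\sigma_j^z,$$

so that $H=\Gamma\mathcal H(J/\Gamma)-N\Gamma$. The diagonal of $X$ only shifts the energy, and the parity $(-1)^{\mathcal N}$ is conserved.

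Fix $\rho=10^{-5}$ and $\eta=1/(80\rho)$. Define $L$ by $e^{-2L}=\rho$, and put $\mathcal T=e^{-L\mathcal H(X)}$. We insert a complex weight per flipped spin between successive time steps:

$$W_n=\frac{\mathcal T\zeta_1^{\mathcal N}\mathcal T\cdots\zeta_{n-1}^{\mathcal N}\mathcal T}{Z_n},\qquad Z_n=\langle0|\mathcal T\zeta_1^{\mathcal N}\mathcal T\cdots\zeta_{n-1}^{\mathcal N}\mathcal T|0\rangle .$$

**Proposition 1.** *There is an absolute $\delta>0$ such that, for all $N$ and $n$, $\|X\|\le\delta$ and $|\zeta_t|\le\eta$, the function $Z_n$ has no zeros and*

$$|\log Z_n|\le Nn,\qquad \|P_1W_nP_1\|\le\eta^{-1},\qquad\|W_n\|\le(2e)^N. \tag{7}$$

The proof is in Appendix A.

For real $X$, the Perron–Frobenius theorem shows that the ground state is unique, even, and not orthogonal to $|0\rangle$. Its energy is thus $\mathcal E(X)=-\lim_n(nL)^{-1}\log Z_n$ at $\zeta_t=1$. By Vitali's theorem, $\mathcal E$ extends holomorphically to $\|X\|<\delta$, with $|\mathcal E|\le N/L$. Its homogeneous Taylor terms satisfy

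$$|\mathcal E_k(X)|\le C^kN\|X\|^k. \tag{8}$$

### B. Walk polynomials

A *walk polynomial* of degree at most $d$ is a matrix whose $(i,j)$ entry is a weighted sum of $X_{i_0i_1}\cdots X_{i_{s-1}i_s}$ over walks from $i_0=i$ to $i_s=j$, with $s\le d$. The weight depends only on $s$ and on which indices coincide, and not on $N$. Polynomials in $X$ are examples, and products of walk polynomials are walk polynomials.

Each $\mathcal E_k$ is the trace of a walk polynomial. To see this, represent a monomial by a multigraph. The energy is invariant under permutations and additive under direct sums. So the coefficient depends only on the isomorphism class of the graph, and vanishes unless the graph is connected. Invariance under $\sigma_i^z\to-\sigma_i^z$ forces all degrees to be even. The graph is therefore traced by a closed walk, and we share its coefficient equally among such walks.

From now on a random $X$ means $J$ plus an independent Gaussian diagonal of variance $2/N$. This is a GOE matrix, and $\mathbb P(\|X\|>2+t)\le2e^{-Nt^2/4}$. In particular, $\mathbb E(1+\|X\|)^s\le C^s$ for $s\le N$.

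**Lemma 1.** *Let $U$ be a fixed walk polynomial of degree at most $d$.*

*(a) Both $N^{-1}\mathbb E\operatorname{Tr}U$ and $N^{-2}\mathbb E(\operatorname{Tr}U)^2$ are polynomials in $1/N$ of degree at most $d+1$. Also $\operatorname{Var}\operatorname{Tr}U=O(1)$.*

*(b) There is a polynomial $p$ of degree at most $d$, independent of $N$, such that $\|U-p(X)\|=O(N^{-1/2+\epsilon})$ in $L^s$, for all $s<\infty$ and $\epsilon>0$.*

The proof is in Appendix B. The next lemma makes such estimates uniform in the degree.

**Lemma 2** [15]. *Let $q$ be a polynomial of degree at most $d$, with $|q(1/n)|\le B$ for all integers $n\ge4d^2$. Then $|q^{(j)}|\le2B(8d^4)^j$ on $[0,1/(4d^2)]$. If also $q(1/n)=o(n^{1-j})$, then $|q(1/N)|\le2B(8d^4/N)^j$ for $N\ge4d^2$.*

*Proof.* Let $S$ be the maximum of $|q|$ on the interval. The Markov brothers' inequality gives $|q'|\le8d^4S$. Every point of the interval is within $1/(16d^4)$ of some $1/n$ in it, so $S\le B+S/2$. Iterating Markov's inequality gives the first claim, and Taylor's formula gives the second. ∎

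## IV. Ground-state energy

We prove Theorem 1. The term $\mathcal E_1=-\frac12\operatorname{Tr}X$ accounts exactly for the added diagonal. For large $\Gamma$ and $\|X\|\le3$ we therefore have

$$E_0=-N\Gamma+\sum_{k\ge2}\Gamma^{1-k}\mathcal E_k(X).$$

Set $k_*=\lceil\log^2N\rceil$. By Eq. (8), the terms with $k>k_*$ sum to less than any power of $1/N$. The event $\|X\|>3$ makes an exponentially small contribution to the first two moments of $E_0$ and of the truncated series. We may thus work with the truncated series and unrestricted Gaussian averages.

By Lemma 1(a), $N^{-1}\mathbb E\mathcal E_k=q_k(1/N)$ for a polynomial $q_k$ of degree at most $k+1$. By Eq. (8), Lemma 2 applies with $B=C^k$. For $k\le k_*$ and large $N$ it gives

$$\Big|q_k(1/N)-\sum_{j<m}\frac{q_k^{(j)}(0)}{j!\,N^j}\Big|\le c_mC^kk^{4m}N^{-m},$$

together with $|q_k^{(j)}(0)|\le c_jC^kk^{4j}$ for all $k$. These bounds are summable against $\Gamma^{1-k}$, with a threshold $\Gamma_0$ that does not depend on $m$. This proves the expansion, with

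$$e_j=-\Gamma\delta_{j0}+\sum_{k\ge2}\Gamma^{1-k}\,\frac{q_k^{(j)}(0)}{j!}.$$

Similarly, $N^{-2}\operatorname{Var}\mathcal E_k$ is a polynomial in $1/N$ that is $O(N^{-2})$. Lemma 2 with $j=2$ gives $\operatorname{Var}\mathcal E_k\le C^k$, and Minkowski's inequality gives $\operatorname{Var}E_0=O(1)$.

Finally, $\mathcal E_2=-\frac14\sum_{i<j}J_{ij}^2$ has mean $-(N-1)/8$, and odd orders have mean zero. This gives $e_0$ and $e_1$. ∎

## V. First excited states and energy gap formula

**Proposition 2.** *On $\|X\|<10^{-4}\delta$ there is a holomorphic symmetric $N\times N$ matrix $h(X)$ with $\|h\|\le C$. For real $X$ it is real, and its eigenvalues are exactly the $N$ lowest excitation energies of $\mathcal H(X)$. Its Taylor terms $h_k$ are walk polynomials of degree $k$.*

*Proof.* We decompose $W_n$ into irreducible pieces, locate the poles of its generating function, and extract $h$ from the residues.

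*Renewal equation.* Let $\mathsf L_t$ keep the terms of degree zero and one in $\zeta_t$. By parity, $Z_n=Z_tZ_{n-t}+O(\zeta_t^2)$. Therefore

$$\mathsf L_tW_n=W_t(P_0+\zeta_tP_1)W_{n-t},$$

where each factor carries its own variables $\zeta$. Let $\mathcal K_n$ be $\prod_t(1-\mathsf L_t)W_n$ evaluated at $\zeta_t=1$. Cauchy's estimate and Eq. (7) give

$$\|\mathcal K_n\|\le(2e)^N\theta^{n-1},\qquad\|P_1\mathcal K_nP_1\|\le\eta^{-1}\theta^{n-1},\qquad\theta=\sum_{k\ge2}\eta^{-k}<\rho/4 .$$

Since $\langle0|W_n|0\rangle=1$, we have $\langle0|\mathcal K_n|0\rangle=\delta_{n1}$.

Put $\mathcal K(z)=\sum_n z^n\mathcal K_n$, $K(z)=P_1\mathcal K(z)P_1$, and $W(z)=\sum_nz^nW_n|_{\zeta=1}$. Expanding $1=\prod_t[\mathsf L_t+(1-\mathsf L_t)]$ gives

$$W(z)=\mathcal K+\mathcal K\Big[\frac{P_0}{1-z}+P_1(1-K)^{-1}P_1\Big]\mathcal K . \tag{9}$$

This continues $W$ meromorphically to $|z|<4/\rho$. It also gives $P_1WP_1=(1-K)^{-1}-1$.

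For $|z|\le2/\rho$ we have $\|K(z)\|\le320$, and $K(z)=\rho z$ at $X=0$. The Schwarz lemma in $X$ then gives $\|K(z)-\rho z\|\le1/30$ on the stated ball. So the only poles of $W$ in $|z|\le2/\rho$ are $z=1$ and points strictly inside the circle $\mathcal C=\{|1-\rho z|=\frac12\}$.

*Identification of the levels.* Let $X$ be real. Let $|\psi_m\rangle$ be the eigenstates of $\mathcal H(X)$, with excitation energies $\omega_m$. Put $z_m=e^{L\omega_m}$ and $w=|\langle0|\psi_0\rangle|^2$.

In the even sector, Eq. (9) has only a simple pole at $z=1$. Taking its ground-state matrix element gives $e^{-nL\mathcal E}/Z_n=w^{-1}+O((\rho/3)^n)$, with a constant that may depend on $N$. Consequently

$$W(z)=\frac1w\sum_m\frac{z}{z_m-z}|\psi_m\rangle\langle\psi_m|+\text{a function holomorphic in }|z|<3/\rho. \tag{10}$$

Every excited level with $z_m\le2/\rho$ is thus a pole, and lies strictly inside $\mathcal C$. As $X$ is scaled to zero, the levels move continuously and cannot cross $\mathcal C$. Their number inside $\mathcal C$ is therefore $N$, as at $X=0$. They are $z_1,\dots,z_N$.

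*Gap formula.* Define

$$M[g]=-\frac1{2\pi i}\oint_{\mathcal C}g(z)\,(1-K(z))^{-1}\frac{dz}z,\qquad 
h=\frac1L\,M[1]^{-1/2}\,M[\log]\,M[1]^{-1/2}. \tag{11}$$

On $\mathcal C$ we have $\|(1-K)^{-1}-(1-\rho z)^{-1}\|\le1/7$. Hence $\|M[1]-1\|\le1/7$, and $h$ is holomorphic and bounded.

For real $X$, Eq. (10) gives $M[g]=U\operatorname{diag}(g(z_m))U^T$. Here $U$ is the real $N\times N$ matrix with columns $w^{-1/2}P_1|\psi_m\rangle$. The matrix $M[1]^{-1/2}U$ is orthogonal, so $h$ has eigenvalues $\omega_1,\dots,\omega_N$. Symmetry of $h$ extends to complex $X$ by analyticity.

*Walk structure.* The matrix $P_1W_nP_1$ is covariant under signed permutations. It also respects direct sums, because entries between decoupled subsystems vanish by parity. Both properties pass to $K$ and $h$. As in Sec. III B, every monomial of $h_{ij}$ is then a connected multigraph containing $i$ and $j$, with an Euler trail from $i$ to $j$. Its coefficient depends only on the isomorphism class of this rooted graph. ∎

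The matrix $h$ does not depend on the diagonal of $X$, and $h_0=2$. The walk structure leaves one unknown coefficient in $h_1$ and two in $h_2$. Two small systems with equal couplings $x$ fix them. For $N=2$ the excitation energies are $2\mp x+x^2/4+O(x^3)$. For $N=3$ the doubly degenerate one is $2+x+3x^2/4+O(x^3)$. Therefore

$$h_1=-J,\qquad h_2=\tfrac14\big(2\operatorname{diag}(J^2)-J^2\big). \tag{12}$$

## VI. Energy gap from the one-spin-flip band

### A. Reduction to a function of the coupling matrix

Let $p_k$ be the polynomial that Lemma 1(b) assigns to $h_k$, and put $R_k=h_k-p_k(X)$. Cauchy's estimate gives $\|h_k(X)\|\le C^k\|X\|^k$ for $k\geq1$.

The spectrum of $X$ fills $[-2,2]$ as $N\to\infty$, so $|p_k|\le C^k$ on that interval. The coefficients of $p_k$ are then bounded by $C^k$, and $\|R_k\|\le C^k(1+\|X\|)^k$. For $\|X\|\le3$ and large $\Gamma$,

$$\Gamma h(X/\Gamma)=f(X)+R,\qquad f=\sum_{k\ge0}\Gamma^{1-k}p_k,\qquad R=\sum_{k\ge1}\Gamma^{1-k}R_k. \tag{13}$$

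The eigenvalues of this matrix are $E_m-E_0$, for $1\le m\le N$. Equation (12) gives Eq. (3), and the expansion may be differentiated term by term. In particular, $-2\le f'\le-\frac12$ on $[-3,3]$.

For fixed $k$, Lemma 1(b) gives $N^{-1}\mathbb E\operatorname{Tr}R_k^{2s}=O(N^{-s+\epsilon})$. It also shows that the polynomial $N^{-1}\mathbb E\operatorname{Tr}(R_kX^l)$ vanishes at $1/N=0$. With the variance bound, this gives $\mathbb E(\operatorname{Tr}R_kX^l)^2=O(1)$.

Lemma 2, with $j=s$ and $j=2$, makes both statements uniform in $k$. For $k\le k_*$, $l\le2k$ and large $N$,

$$\mathbb E\operatorname{Tr}R_k^{2s}\le c_sC^{sk}N^{1-s},\qquad\mathbb E(\operatorname{Tr}R_kX^l)^2\le C^k. \tag{14}$$

The terms with $k>k_*$ are again smaller than any power of $1/N$. Summing over $k$ and taking $s$ large gives

$$\|R\|\le N^{-1/2+\epsilon} \tag{15}$$

outside an event whose probability is smaller than any power of $1/N$.

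This bound alone cannot resolve the scale $N^{-2/3}$. We also need the matrix elements of $R$ in the eigenbasis of $X$.

Let $x_1\ge\dots\ge x_N$ be the eigenvalues of $X$, with eigenvectors $u_a$, and let $\gamma_a$ be the corresponding semicircle quantiles. Fix a small $\epsilon>0$. By eigenvalue rigidity [16], the event

$$\mathcal G=\big\{|x_a-\gamma_a|\le N^{-2/3+\epsilon/10}\min(a,N+1-a)^{-1/3}\ \text{for all }a\big\}$$

fails with probability smaller than any power of $1/N$.

**Lemma 3.** *For all $a,b$ and large $N$, $\ \mathbb E[\mathbf 1_{\mathcal G}(u_a^TRu_b)^2]\le CN^{-2}$. The same holds with $R_1$ in place of $R$.*

The proof is in Appendix C.

### B. Perturbation of the spectral edge

We prove Theorem 2, working on $\mathcal G$. Fix $m$ and put $m_*=\lceil N^\epsilon\rceil$. Let $P$ project onto $u_1,\dots,u_{m_*}$, and let $Q=1-P$.

On the range of $Q$, the matrix $D=f(X)-f(x_m)$ has eigenvalues $d_b\ge c(b/N)^{2/3}$, by rigidity. Hence, for $0<\kappa\le1$,

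$$\sum_{m_*<b\le\kappa N}d_b^{-1}\le C\kappa^{1/3}N. \tag{16}$$

Consider $T=D^{-1/2}QRQD^{-1/2}$, and take $\kappa=N^{-3/4+2\epsilon}$. The block of $T$ with both indices above $\kappa N$ has norm at most $C\kappa^{-2/3}\|R\|$, which tends to zero by Eq. (15). By Lemma 3 and Eq. (16), the rest of $T$ has mean squared HS norm at most $C\kappa^{1/3}$. Therefore

$$\mathbb P\big(\mathcal G,\ \|T\|>\tfrac12\big)\le CN^{-1/4+\epsilon}. \tag{17}$$

Suppose $\|T\|\le\frac12$. Write a vector as $v=v_P+v_Q$ and complete the square in $v_Q$:

$$v^T[f(X)+R-f(x_m)]v\ge v_P^T[f(X)-f(x_m)]v_P-\Xi\,|v_P|^2,$$

$$\Xi=\|PRP\|+2\|PRQD^{-1/2}\|^2.$$

The first term on the right is nonnegative when $v\perp u_1,\dots,u_{m-1}$. The min–max principle thus gives $E_m-E_0\ge f(x_m)-\Xi$. Testing on the span of $u_1,\dots,u_m$ gives $E_m-E_0\le f(x_m)+\Xi$.

Bounding operator norms by HS norms, Lemma 3 and Eq. (16) give $\mathbb E[\mathbf 1_{\mathcal G}\Xi]\le Cm_*/N$. So $|E_m-E_0-f(x_m)|\le N^{-1+2\epsilon}$ with probability tending to one.

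The same argument applies to $-J=-X+R_1$, since $R_1=\operatorname{diag}X$. It gives $|\lambda_m-x_m|\le N^{-1+2\epsilon}$ with probability tending to one. As $\epsilon$ is arbitrary, Eq. (4) follows.

The variables $N^{2/3}(x_m-2)$ converge jointly to the top points of the GOE Airy process, the first of which has law $\mathrm{TW}_1$ [17]. Expanding $f$ at $2$ proves the distributional claims.

For the mean, on the event in Eq. (17) we use Weyl's inequality and Eq. (15). This gives

$$\mathbb E\big[\mathbf 1_{\mathcal G}|\Delta-f(x_1)|\big]\le CN^{-3/4+2\epsilon}=o(N^{-2/3}).$$

The events on which $\mathcal G$ or Eq. (15) fails are negligible, since $\Delta\le2N(\Gamma+\|J\|)$. The tail bounds of Ledoux and Rider [18] imply that the moments of $N^{2/3}(x_1-2)$ converge. This proves the second part of Eq. (5). ∎

## VII. Summary and discussions

At strong field, the ground-state energy of the SK model is $Ne_0+O(1)$, and its mean has a full expansion in $1/N$. Truncated CI recovers only order $\sqrt N$ of a correlation energy that is of order $N$.

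The exact gap follows the largest eigenvalue of $J$ with an error far below its sample-to-sample fluctuations. The HF formula $2(\Gamma-\lambda_1)$ has the correct fluctuation exponent and limiting law. Its limit $2\Gamma-4$ and amplitude $2$ must be replaced by $\Delta_\infty$ and $a$.

The main limitation is the range of fields. We have not optimized $\Gamma_0$, and the value given by our proof is far above the critical field. We expect both theorems to hold throughout the paramagnetic phase, but we have not proved this. If $f$ developed a square-root zero at $\lambda=2$ at criticality, the edge scale $N^{-2/3}$ would become $N^{-1/3}$, in line with Ref. [7]. That remark is only a conjecture.

## Appendix A: Proof of Proposition 1

### 1. Gaussian contractions

For an even polynomial $\Psi(z)$ with $\Psi(0)=1$ and a complex symmetric matrix $A$, define

$$F(A)=e^{\frac12\partial^TA\partial}\Psi\big|_{z=0},\qquad dF=\tfrac12F\operatorname{Tr}(B\,dA),$$

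with $B$ symmetric. Call $\Psi$ *small* if it can be written as

$$\Psi=1+\sum_\mu w_\mu(v_\mu\cdot z)^{2k_\mu},\qquad |v_\mu|=1,\quad k_\mu\ge1,\quad\sum_\mu|w_\mu|\,4^{k_\mu}k_\mu!\le\tfrac15 .$$

We call the last sum the weight.

**Lemma 4.** *Let $\Psi$ be a product of $n$ small polynomials in disjoint sets of variables. Then for $\|A\|<1$ we have $F\ne0$, $|\log F|\le n$ and $\|B\|\le(1-\|A\|)^{-1}$.*

*Proof.* Put $\mathcal Q=1+2AB$. Call $\Psi$ *admissible* if $F\ne0$ and $\mathcal Q+\mathcal Q^\dagger\ge0$ for all $\|A\|<1$. The constant $1$ is admissible. We show that multiplying by a small polynomial in new variables preserves admissibility.

*Step 1: consequences of admissibility.* If $\Psi$ is admissible, $Y=B(1+AB)^{-1}$ is holomorphic and symmetric. The matrix $AY=(\mathcal Q-1)(\mathcal Q+1)^{-1}$ is a contraction. So $\|Y\|\le1/t$ whenever $A$ is $t$ times a unitary matrix.

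Any $A$ has a Takagi factorization $V\operatorname{diag}(s)V^T$ with $V$ unitary. The maximum principle in $s$, followed by $t\to1$, gives $\|Y\|\le1$ everywhere. Thus

$$B=Y(1-AY)^{-1},\qquad\|B\|\le(1-\|A\|)^{-1}.$$

In particular, $\log F$ has the same differential at $A$ as $-\frac12\log\det(1-AY)$ with $Y$ held fixed.

*Step 2: a Gaussian factor.* Multiply $\Psi$ by $\exp[\tau(v\cdot z')^2/2]$, where $z'$ are new variables, $|v|=1$ and $|\tau|<1$. Let $\mathbf A$ be the enlarged matrix, with $\|\mathbf A\|<1$. Its compression to $z$ and $v\cdot z'$ has the form $\begin{pmatrix}A&\beta\\ \beta^T&\alpha\end{pmatrix}$. Contracting the new variable gives

$$F_\tau(\mathbf A)=(1-\tau\alpha)^{-1/2}F(A'),\qquad A'=A+\frac{\tau\beta\beta^T}{1-\tau\alpha}.$$

With $y=\beta^Tx/(1-\tau\alpha)$, the compressed matrix maps $(x,\tau y)$ to $(A'x,y)$. Hence $\|A'\|\le\|\mathbf A\|$, and $F_\tau\ne0$.

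Put $\mathbf Y=Y(A')\oplus\tau vv^T$. Then $\det(1-\mathbf{AY})=(1-\tau\alpha)\det(1-A'Y(A'))$. By Step 1 and the chain rule, $\log F_\tau$ has the same differential in $(\mathbf A,\tau)$ as $-\frac12\log\det(1-\mathbf{AY})$ with the block $Y(A')$ held fixed. This has two consequences.

First, $\mathcal Q_\tau=(1+\mathbf{AY})(1-\mathbf{AY})^{-1}$ has nonnegative Hermitian part. Second, the determinant with that block held fixed is affine in $\tau$ and has no zero in the unit disc. So $|\partial_\tau\log F_\tau|\le\frac12(1-|\tau|)^{-1}$.

We integrate this bound, and apply Carathéodory's inequality to $\tau\mapsto x^\dagger\mathcal Q_\tau x$. For $|\tau|=\frac12$ and any vector $x$, this gives

$$|F_\tau/F_0|\le\sqrt2,\qquad|x^\dagger(\mathcal Q_\tau-\mathcal Q_0)x|\le2\operatorname{Re}x^\dagger\mathcal Q_0x .$$

*Step 3: a small factor.* By Cauchy's formula, a small polynomial is $1$ plus an integral of the Gaussians of Step 2 over $|\tau|=\frac12$ and over $v$. The integrating measure $d\mu$ is complex, with total variation at most $\frac15$. Both $F$ and $F\mathcal Q$ are linear in $\Psi$, so

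$$\frac{F_{\rm new}}{F_0}=1+\int\frac{F_\tau}{F_0}\,d\mu,\qquad
\mathcal Q_{\rm new}-\mathcal Q_0=\frac{F_0}{F_{\rm new}}\int\frac{F_\tau}{F_0}(\mathcal Q_\tau-\mathcal Q_0)\,d\mu .$$

Thus $|F_{\rm new}/F_0-1|\le\sqrt2/5$, and

$$|x^\dagger(\mathcal Q_{\rm new}-\mathcal Q_0)x|\le\frac{2\sqrt2}{5-\sqrt2}\operatorname{Re}x^\dagger\mathcal Q_0x .$$

The constant is below one, so the product is admissible. Each factor changes $\log F$ by less than one. ∎

### 2. Application to the spin model

Divide each factor $\mathcal T$ into $\nu$ Trotter slices. In each slice use

$$e^{L\sigma^TX\sigma/2\nu}=e^{\frac12\partial^T(LX/\xi^2)\partial}\prod_ie^{\xi\phi_i\sigma_i^z/\sqrt\nu}\Big|_{\phi=0},$$

where $\xi>0$ is chosen below.

In the $\sigma^z$ basis, the field term generates a symmetric two-state Markov chain $s_0,\dots,s_\nu$, with $\mathbb E_s[s_0s_\nu]=\rho$. The four matrix elements of one spin over one time step, between flip numbers $0$ and $1$, are encoded in

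$$\Psi(u,u',\phi)=\mathbb E_s\big[(1+\sqrt{2\eta}\,u s_0)(1+\sqrt{2\eta}\,u's_\nu)\,e^{\xi\phi\cdot\hat s}\big].$$

Here $\hat s=(s_1,\dots,s_\nu)/\sqrt\nu$ is a unit vector. The function $\Psi$ is even, by the symmetry $s\to-s$.

Take one copy of $\Psi$ for each spin and each of the $n$ steps, and contract them as follows:

- Within each slice, the variables $\phi$ are contracted by $LX/\xi^2$.
- For each spin, $u'$ of step $t$ is contracted with $u$ of step $t+1$, with weight $\zeta_t/(2\eta)$. This inserts $\zeta_t^{\mathcal N}$.
- The remaining $2N$ boundary variables are contracted among themselves by a symmetric matrix $S$.

With $\delta=\xi^2/(2L)$ and $\|S\|\le\frac12$, the total contraction matrix has norm at most $\frac12$. At $S=0$, the contraction $F$ is the Trotter approximation of $Z_n$.

We check smallness. The part of $\Psi-1$ without $\phi$ is $uu'/40$. Writing $uu'$ as a difference of two squares shows that it has weight $\frac1{10}$.

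By polarization, a product of $2k$ unit linear forms is a combination of $2k$-th powers of unit linear forms. The absolute sum of the coefficients is at most $(2k)^{2k}/(2k)!\le e^{2k}$. Terms of degree $p\ge1$ in $\phi$ carry a factor $\xi^p/p!$, and have $k\le\min(p,p/2+1)$. Their total weight is therefore at most

$$(1+\sqrt{2\eta})^2\sum_{p\ge1}\xi^p(4e^2)^{p/2+1}.$$

We fix $\xi$, independently of $\nu$, so that this is below $\frac1{10}$.

Lemma 4 now applies to every Taylor truncation of $\Psi$. We remove the truncation and then let $\nu\to\infty$. Both limits are locally uniform in $(X,\zeta,S)$, so the bounds on $\log F$ and on its $S$-derivatives persist. This gives $|\log Z_n|\le Nn$.

At $S=0$, the block of $B$ joining the two boundaries is $2\eta P_1W_nP_1$. Since $\|B\|\le2$, the second bound of Eq. (7) follows.

Finally, integrating $B$ gives $|F(S)/F(0)|\le e^N$. Consider a matrix element of $W_n$ with $2p$ flips in total in the bra and the ket, and choose any pairing of these flips. The element is $(2\eta)^{-p}$ times the coefficient in $F(S)/F(0)$ of the corresponding product of entries of $S$. By Cauchy's estimate it is at most $e^N$. Elements with an odd total vanish. This proves the third bound. ∎

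## Appendix B: Proof of Lemma 1

A monomial with $k$ factors has nonzero mean only if every entry of $X$ occurs an even number of times. Its mean is then $N^{-k/2}$ times a constant that depends only on the pattern of coincidences.

If such a multigraph is connected and has $v$ vertices, then $v\le k/2+1$. Equality holds only for a tree with every edge doubled. A pattern with $v$ vertices has $N(N-1)\cdots(N-v+1)$ labelings. Applying this to one or two closed walks gives the polynomial statements in (a).

Two closed walks have nonzero covariance only if they share an edge and their union has even multiplicities. The union cannot be a doubled tree. Indeed, a closed walk on a tree uses each of its edges at least twice, so the shared edge would occur at least four times. Hence $v\le k/2$, where $k$ is the total length. This gives $\operatorname{Var}\operatorname{Tr}U=O(1)$.

If the starting vertex is fixed, the same counts show that each diagonal entry of a walk polynomial has mean $b+O(1/N)$ and variance $O(1/N)$, for a constant $b$.

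For (b), inclusion–exclusion writes $U$ as a fixed linear combination of matrices $X_g$. Here $g$ is a multigraph with an Euler trail from an input vertex to an output vertex. The matrix $X_g$ sums the product of edge entries over all labelings of the other vertices.

Every bridge of $g$ separates input from output. Cutting the bridges gives

$$X_g=X_{g_0}XX_{g_1}X\cdots XX_{g_l},$$

where each piece is bridgeless and has an Euler trail from its own input to its own output. It suffices to show that each $X_{g_t}$ is within $N^{-1/2+\epsilon}$ of a scalar, in norm, in every $L^s$.

For the diagonal part, this follows from the variance bound, Gaussian hypercontractivity and a union bound.

An off-diagonal part exists only if the input and output differ. Every cut separating them then contains an odd number of edges, and hence at least three.

Let the piece have $k$ edges, and consider a nonzero term of $\mathbb E(X_{g_t})_{ij}^2$ with $i\ne j$. Halving its multiplicities gives a connected graph with $k$ edges and $v$ vertices. Every cut between $i$ and $j$ still has at least three edges. By Menger's theorem there are three edge-disjoint paths from $i$ to $j$, so the cycle rank $k-v+1$ is at least two.

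The pattern therefore contributes $O(N^{v-2-k})=O(N^{-3})$. The off-diagonal part has mean squared HS norm $O(1/N)$, and hypercontractivity gives the higher moments. ∎

## Appendix C: Proof of Lemma 3

Write $X=O\Lambda O^T$, where $O$ is Haar orthogonal and independent of $\Lambda=\operatorname{diag}(x_a)$. The event $\mathcal G$ depends only on $\Lambda$. Fix $1\le k\le k_*$, and put

$$\tilde R=O^TR_kO,\qquad\Theta=\mathbb E\Big[\operatorname{Tr}R_k^2+\sum_{l\le2k}(\operatorname{Tr}R_kX^l)^2\,\Big|\,\Lambda\Big].$$

By Eq. (14), $\mathbb E\Theta\le C^k$.

The Haar average of a product of entries of $O$ is a linear combination of products of Kronecker deltas that pair the column indices [19]. In $\tilde R_{ab}\tilde R_{cd}$, the column indices are $a,b,c,d$ and at most $2k$ summed indices. Each summed index occurs twice and carries one eigenvalue.

A pairing thus joins $a,b,c,d$ into two chains, each giving a power of an eigenvalue, and its closed loops give traces of powers of $\Lambda$. Since $\tilde R$ is symmetric,

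$$\mathbb E[\tilde R_{ab}\tilde R_{cd}|\Lambda]=\alpha(x_a,x_c)\delta_{ab}\delta_{cd}+\beta(x_a,x_b)(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}). \tag{C1}$$

Here $\alpha$ and $\beta$ are polynomials of degree at most $2k$ in each argument. Their coefficients depend on $\Lambda$ and $N$, but not on the indices.

On $\mathcal G$, every polynomial $g$ of degree at most $d=2k$ satisfies

$$\sup_{|x|\le3}|g(x)|\le\frac{C^k}N\sum_a|g(x_a)|, \tag{C2}$$

even if one eigenvalue is omitted from the sum. To see this, place $d+1$ intervals of length $1/(d+1)$ in $[-1,1]$, separated by gaps of the same length. Each contains at least $cN/(d+1)$ eigenvalues. In each interval choose the eigenvalue that minimizes $|g|$. The Lagrange basis polynomials for these nodes are bounded on $[-3,3]$ by $[8(d+1)]^d/d!\le C^k$, which gives Eq. (C2).

For $a\ne b$, Eq. (C1) gives $\beta(x_a,x_b)=\mathbb E[\tilde R_{ab}^2|\Lambda]\ge0$. Applying Eq. (C2) in each argument,

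$$\sup_{[-3,3]^2}|\beta|\le\frac{C^k}{N^2}\sum_{a\ne b}\beta(x_a,x_b)\le\frac{C^k\Theta}{N^2}.$$

To bound $\alpha$, let $\hat\alpha$ be its coefficient matrix, and put $G_{ll'}=N^{-1}\sum_ax_a^{l+l'}$ for $0\le l,l'\le2k$. Equation (C2) and Cauchy–Schwarz give $\|G^{-1}\|\le C^k$. Equation (C1) gives

$$N^2(G\hat\alpha G)_{ll'}=\mathbb E\big[\operatorname{Tr}(R_kX^l)\operatorname{Tr}(R_kX^{l'})\big|\Lambda\big]-2\sum_a\beta(x_a,x_a)x_a^{l+l'} .$$

The right side is at most $C^k\Theta$ in absolute value. Hence $|\alpha|\le C^k\Theta/N^2$ on $[-3,3]^2$.

It follows that $\mathbb E[\mathbf 1_{\mathcal G}\tilde R_{ab}^2]\le C^kN^{-2}$ for all $a,b$, including $a=b$. We sum over $k\le k_*$ with weights $\Gamma^{1-k}$, using Minkowski's inequality. The terms with $k>k_*$ are negligible in operator norm on $\mathcal G$. ∎
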